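\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\hU}{\hat{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calV}{{\cal V}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}

\begin{document}
\title{On the Coding Theorem for Joint Watermarking and Encryption:\\
A Counterexample and a Short Proof of a Corrected Version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to Merhav's single--letter characterization \cite{M06} of the
tradeoffs among embedding, compression and secrecy, for a memoryless attack
and a key that may depend on the covertext. This characterization cannot be
proved at its stated strength, because its direct part is false. We give an
example with a binary key in which neither the claimed public compression
rate nor either of the two claimed equivocations can be attained. We then give
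short proofs of the entire converse part and of a corrected direct part, in
which $H(K|Y)$ is replaced by $H(K|V,Y)$. Together they yield the original
statement, unchanged, if the key is independent of the covertext, if the key
determines the covertext, or if the attack is deterministic or absent. The
direct part uses one codebook for all keys, and its secrecy analysis consists
of expanding one entropy in two ways.
\end{abstract}

\section{Introduction}

A key that is shared by the two ends of a watermarking system can serve two
purposes. It can encrypt the watermark, and, when it is correlated with the
covertext, it can help the decoder as side information (SI). These uses
compete, since a stegotext that has been adapted to the key may reveal part
of it. This paper is concerned with how much is revealed.

We first recall the background. Maor and Merhav characterized the tradeoff
among the embedding rate, the distortion and the compressibility of the
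stegotext, first without an attack \cite{MM03} and then under a memoryless
attack \cite{MM04}. The latter work uses a Gel'fand--Pinsker code \cite{GP80}
in which every auxiliary codeword carries a small codebook of stegotexts.
Merhav \cite{M06} added a key, a lossy watermark source, and equivocation
requirements in the manner of Yamamoto \cite{Y97}. His main result,
\cite[Theorem 4]{M06}, describes the achievable region by six
inequalities.\footnote{Statements and theorem numbers of \cite{M06} refer to
its arXiv version. We know of no other proof of this theorem and of no
earlier correction.} The argument for its direct part uses a separate codebook
for each key, permutations that relate these codebooks, Slepian--Wolf binning
of the key, and a large--deviations bound on the number of bins that contain
a given stegotext.

Our treatment has two parts, one positive and one negative.

In the positive part, we prove a coding theorem without any of these four
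devices. We apply the code of \cite{MM04} to the pair (key, covertext),
viewed as a single host, and regard the key as an additional channel output.
This is the usual way to handle SI at both ends \cite{CC02}. The cipher is a
modular addition, as in \cite{S49}, of the serial number of the key. What is
new is the secrecy analysis, which needs only the size of the codebook and
the chain rule. The key leakage that results, $I(K;V,Y)$, has the form that
is familiar from state masking \cite{MS07,KSV}. The converse is that of
\cite{M06}, with a shorter derivation.

In the negative part, we show that the smaller leakage $I(K;Y)$ asserted in
\cite{M06} is unattainable in general, whatever code is used. Thus we do not
prove \cite[Theorem 4]{M06} as stated, and no proof of it exists. Our inner
and outer bounds coincide in the cases listed in Theorem 2 below. Outside
these cases we do not determine the exact region.

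Section 2 collects notation and textbook facts. Section 3 defines the problem
and states the positive results, and Section 4 presents the counterexample.
The converse part is proved in Section 5, the direct part in Section 6, and
the assertion about the counterexample in Section 7.

\section{Notation Conventions}

Random variables (RV's) are written in capitals, their values in lower case,
and their alphabets, all finite, in calligraphic letters. We write
$A_i^j=(A_i,\ldots,A_j)$, $A^j=A_1^j$ and $A_F=(A_t:t\in F)$. Logarithms are
binary. The RV $T$ is uniform over $\{1,\ldots,n\}$ and independent of all
others. Since conditioning reduces entropy, any two random vectors satisfy
\begin{equation}
\label{sl}
H(A^n|B^n)\le\sum_{t=1}^nH(A_t|B_t)\le nH(A_T|B_T).
\end{equation}
The notation $a\lesssim b$ means that $a\le b+n\xi$, where $\xi\to0$ in a
limit that is specified in each proof, and $a\approx b$ means that
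$a\lesssim b\lesssim a$.

A tuple of sequences is {\it $\mu$--typical} for a probability mass function
(PMF) $P$ if its joint empirical PMF lies between $(1-\mu)P$ and $(1+\mu)P$.
We use the joint and conditional typicality lemmas \cite[Section 2.5]{EK11}.
Given generic RV's $(A,B,C)$, there is a function $\eta(\mu)$, vanishing as
$\mu\to0$, with the following properties. Let $0<\mu'<\mu<1$, let $\tilde C^n$
be drawn from $\prod_tP_{C|A}(\cdot|a_t)$, and let $p$ be the probability that
$(a^n,b^n,\tilde C^n)$ is $\mu$--typical. Then:
\begin{itemize}
\item[(T1)] $p\le2^{-n[I(B;C|A)-\eta(\mu)]}$ for every $(a^n,b^n)$.
\item[(T2)] For large $n$, $p\ge2^{-n[I(B;C|A)+\eta(\mu)]}$ for every
$\mu'$--typical $(a^n,b^n)$.
\item[(T3)] The probability that $(a^n,\tilde C^n)$ is $\mu$--typical tends to
one, uniformly over $\mu'$--typical $a^n$.
\end{itemize}
The only other results that we quote are Fano's inequality, the
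rate--distortion theorem with its converse, and the support lemma, all of
which can be found in \cite{EK11}.

\section{Problem Definition and Main Result}

The model is that of \cite[Theorem 4]{M06}. The key--covertext pairs
$(K_t,X_t)$, $t=1,\ldots,n$, are i.i.d.\ with PMF $P_{KX}$. The watermark
$U^N$, $N=\lambda n$, is i.i.d.\ with PMF $P_U$ and independent of them. The
encoder forms the stegotext $Y^n=f_n(U^N,X^n,K^n)$. A memoryless attack
channel $P_{Z|Y}$ turns it into $Z^n$, and the decoder outputs
$\hU^N=g_n(Z^n,K^n)$. Let $d$ and $d'$ be finite, non--negative distortion
measures, extended additively to vectors. A six--tuple $(D,D',R_c,R_c',h,h')$
is {\it achievable} if for every $\epsilon>0$ there is a code, of some
sufficiently large length $n$, with
\begin{align*}
\E d(X^n,Y^n)&\le n(D+\epsilon), & \E d'(U^N,\hU^N)&\le N(D'+\epsilon),\\
H(Y^n)&\le n(R_c+\epsilon), & H(Y^n|K^n)&\le n(R_c'+\epsilon),\\
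H(U^N|Y^n,Z^n)&\ge N(h-\epsilon), & H(\hU^N|Y^n,Z^n)&\ge N(h'-\epsilon).
\end{align*}
Let $R_U(\cdot)$ be the rate--distortion function of the watermark source,
let $D'$ lie in its domain, and put
$$R=\lambda R_U(D').$$
As in \cite{M06}, we assume throughout that $H(K)\le R$.

Call a pair of RV's $(V,Y)$ {\it admissible} if
$P_{KXVYZ}=P_{KX}P_{VY|KX}P_{Z|Y}$. Theorem 4 of \cite{M06} asserts that a
six--tuple is achievable if and only if some admissible pair with
$|\calV|\le|\calK||\calX||\calY|+1$ satisfies
\begin{itemize}
\item[(a)] $h\le H(K|Y)/\lambda+H(U)-R_U(D')$,
\item[(b)] $h'\le H(K|Y)/\lambda$,
\item[(c)] $R\le I(V;Z|K)-I(V;X|K)$,
\item[(d)] $R_c\ge R+I(X;V,Y|K)+I(K;Y)$,
\item[(e)] $R_c'\ge R+I(X;V,Y|K)$,
\item[(f)] $D\ge\E d(X,Y)$.
\end{itemize}
The corrected statement is the following.

\begin{theorem}
{\rm (Converse part.)} Every achievable six--tuple satisfies (a)--(f) for some
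admissible pair with $|\calV|\le|\calK||\calX||\calY|+1$.

{\rm (Direct part.)} A six--tuple is achievable if some admissible pair, with
any finite $\calV$, satisfies (c), (e), (f) and
\begin{itemize}
\item[(a$'$)] $h\le H(K|V,Y)/\lambda+H(U)-R_U(D')$,
\item[(b$'$)] $h'\le H(K|V,Y)/\lambda$,
\item[(d$'$)] $R_c\ge R+I(X;V,Y|K)+I(K;V,Y)$.
\end{itemize}
\end{theorem}

The two parts differ only through the quantity $I(K;V|Y)$. In several cases
of interest this difference disappears.

\begin{theorem}
The characterization by (a)--(f) holds exactly as stated in \cite{M06} in
each of the following cases:
\begin{itemize}
\item[(i)] $K$ is independent of $X$.
\item[(ii)] $X$ is a function of $K$, as in private watermarking.
\item[(iii)] $Z$ is a function of $Y$, as in the absence of an attack.
\item[(iv)] Only $D$, $D'$ and $R_c'$ are constrained, i.e., $h=h'=0$ and
$R_c=\infty$.
\end{itemize}
\end{theorem}

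To deduce this from Theorem 1, note first that (a$'$), (b$'$) and (d$'$) hold
automatically in case (iv). In the other cases, we turn a pair that satisfies
(a)--(f) into one that also has $I(K;V|Y)=0$.

In case (i), put $V'=(V,K)$, and give the role of the key to a fresh RV
$K'\sim P_K$ that is independent of $(K,X,V,Y,Z)$. Then $(K',X)\sim P_{KX}$
and $I(K';V',Y)=0$. Since $I(K;X)=0$, we have $I(X;V',Y|K')=I(X;V,Y|K)$ and
$$I(V';Z|K')-I(V';X|K')=I(K;Z)+I(V;Z|K)-I(V;X|K),$$
so all six conditions persist. In case (ii), replace $V$ by $Y$. The mutual
informations that involve $X$ vanish, and $I(Y;Z|K)\ge I(V;Z|K)$. In case
(iii), replace $V$ by $Z$. This cannot increase $I(X;V,Y|K)$, and the
right--hand side of (c) becomes
$H(Z|K,X)\ge I(V;Z|K,X)\ge I(V;Z|K)-I(V;X|K)$. This proves Theorem 2.

Case (i) contains Theorem 3 of \cite{M06}, and hence also its attack--free
specialization, Theorem 2 of \cite{M06}. The argument shows, in addition, that
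with an independent key nothing is gained by letting $(V,Y)$ depend on $K$,
even under attack.

\section{A Counterexample to the General Statement}

The example is a memory with stuck cells (cf.\ \cite{HE83}), in which the key
tells which of two cells is stuck.

Let $\lambda=1$, let $U$ be a fair bit, and let $d'$ be the Hamming
distortion, with $D'=0$. Let $K$ be uniform over $\{1,2\}$, so that
$H(K)=R=1$. The covertext is $X=(K,A)$, where $A$ is uniform over
$\calA=\{0,1,2,3\}$ and independent of $K$. A stegotext symbol is a pair of
cells, $y=(y[1],y[2])\in\calA^2$, and
$$d((k,a),y)=\begin{cases}0,&y[k]=a,\\1,&y[k]\ne a.\end{cases}$$
Thus cell $K$ should hold $A$, whereas cell $3-K$ is free. The attack erases
each cell, independently, with probability $1/2$.

Let $V$ be uniform over $\calA$ and independent of $X$, and set $Y[K]=A$ and
$Y[3-K]=V$. Then $Y$ is uniform over $\calA^2$ under either value of $K$, the
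distortion is zero, and
$$I(K;Y)=0,\quad I(V;X|K)=0,\quad I(V;Z|K)=1,\quad I(X;V,Y|K)=2.$$
Hence (a)--(f) are satisfied by
\begin{equation}
\label{point}
(D,D',R_c,R_c',h,h')=(0,0,3,3,1,1).
\end{equation}

\begin{theorem}
In this example there is a constant $\gamma>0$ such that every achievable
six--tuple with $D=D'=0$ has
$$R_c\ge3+\gamma,\qquad h\le1-\gamma,\qquad h'\le1-\gamma.$$
In particular, (\ref{point}) is not achievable, and the direct part of
\cite[Theorem 4]{M06} is false.
\end{theorem}

The idea of the proof is this. In order to carry one bit per symbol, the free
cells must hold a codeword of entropy about $n$ that is essentially
independent of $A^n$. The stuck cells hold $2n$ bits of pure noise. This
difference between the two kinds of cells reveals something about where they
are, that is, about the key, although no single symbol $Y_t$ need do so.

Three comments may help to place the example. First, the failure is not caused
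by equality in the conditions. Modify the pair above so that, with probability
$\theta$ and independently of $X$, $V=Y$ is a fresh uniform element of
$\calA^2$. Then $I(K;Y)=0$, the right--hand side of (c) is $1+\theta$,
$I(X;V,Y|K)=2-2\theta$, and the distortion is $3\theta/4$. So
$(\theta,0,3,3,1-\theta,1-\theta)$ satisfies all of (a)--(f) strictly. It is
not achievable for small $\theta>0$, since the achievable region is closed.

Second, \cite{M06} also suggests treating $P_{K|X}$ as a design parameter. We
show in the Appendix that no other key channel with $H(K)\le R$ makes
(\ref{point}) achievable for this covertext.

Third, the faulty step can be located. In \cite[Section 6]{M06}, a codebook is
drawn for one key sequence of each type, and is carried over to the other keys
of that type by permutations. Each stegotext is then said to recur in about
$2^{nH(K|Y)}$ codebooks, since that many keys are reached by permutations that
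fix it. However, each key is assigned a single permutation, common to all
codewords, and this permutation need not fix the stegotext in question. The
bound on $H(Y^n)$ rests on this count, and both equivocation bounds rest on
the bound on $H(Y^n)$.

\section{Proof of the Converse Part of Theorem 1}

Consider a code that meets the six requirements for a given $\epsilon$, and
put $R_\epsilon=\lambda R_U(D'+\epsilon)$. By the converse to the
rate--distortion theorem and the independence of $U^N$ and $K^n$,
\begin{equation}
\label{rd}
nR_\epsilon\le I(U^N;\hU^N)\le I(U^N;Z^n|K^n).
\end{equation}
Define
$$V_t=(U^N,K^{t-1},K_{t+1}^n,X_{t+1}^n,Z^{t-1}),\qquad V=(T,V_T),$$
and $(K,X,Y,Z)=(K_T,X_T,Y_T,Z_T)$. The pair $(V,Y)$ is admissible because the
attack is memoryless, and $T$ is independent of $(K,X)$. We have
$\E d(X,Y)\le D+\epsilon$, which will give (f).

For (c), we use the telescoping argument of \cite{GP80}. Let
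$a_t=I(U^N,X_{t+1}^n;Z^t|K^n)$, so that $a_0=0$ and $a_n=I(U^N;Z^n|K^n)$. By
the chain rule,
\begin{align*}
a_t-a_{t-1}&=I(U^N,X_{t+1}^n;Z_t|K^n,Z^{t-1})
-I(X_t;Z^{t-1}|U^N,X_{t+1}^n,K^n)\\
&\le I(V_t;Z_t|K_t)-I(V_t;X_t|K_t),
\end{align*}
where we used $H(X_t|U^N,X_{t+1}^n,K^n)=H(X_t|K_t)$. Summing over $t$ gives
$$R_\epsilon\le I(V;Z|K)-I(V;X|K).$$

For (e), note that $(U^N,X^n,K^n)\to Y^n\to Z^n$ is a Markov chain. Therefore
\begin{align*}
H(Y^n|K^n)&\ge I(U^N,X^n;Y^n,Z^n|K^n)\\
&\ge I(U^N;Z^n|K^n)+\sum_{t=1}^nI(X_t;Y^n,Z^n|U^N,X_{t+1}^n,K^n)\\
&\ge nR_\epsilon+\sum_{t=1}^nI(X_t;V_t,Y_t|K_t)
=n[R_\epsilon+I(X;V,Y|K)].
\end{align*}

The other three conditions follow from $H(K^n|Y^n)\le nH(K|Y)$, which is
(\ref{sl}). For (d), it gives $H(Y^n)\ge H(Y^n|K^n)+nI(K;Y)$. For (b) and (a),
we combine it with (\ref{rd}) and with
\begin{align}
H(\hU^N|Y^n,Z^n)&\le H(K^n|Y^n),\label{eq1}\\
H(U^N|Y^n,Z^n)&\le H(K^n|Y^n)+NH(U)-I(U^N;Z^n|K^n).\label{eq2}
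\end{align}
Here (\ref{eq1}) holds because $\hU^N$ is a function of $(Z^n,K^n)$, and
(\ref{eq2}) because its last two terms together equal $H(U^N|Z^n,K^n)$.

Thus (a)--(f) hold up to $\epsilon$, with $D'+\epsilon$ in place of $D'$. The
support lemma \cite[Appendix C]{EK11} states that a mixture of PMF's can be
replaced by a mixture of at most $r$ PMF's without changing the averages of
$r$ given continuous functionals. Apply it to the PMF's $P_{KXY|V=v}$, with
$r=|\calK||\calX||\calY|+1$, so as to preserve $P_{KXY}$,
$H(X|K,V)-H(Z|K,V)$ and $H(X|K,V,Y)$. These determine the right--hand sides of
(a)--(f). The joint PMF's now lie in a fixed compact set. Letting
$\epsilon\to0$ along a convergent subsequence, and using the continuity of
$R_U(\cdot)$, we obtain the converse part.

\section{Proof of the Direct Part of Theorem 1}

Fix an admissible pair that satisfies the hypotheses. Condition (c) can be
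written as $R+I(V;K,X)\le I(V;K,Z)$. For $\delta>0$, let
$$M=\lceil2^{n(R-2\delta)}\rceil,\quad
M_1=\lceil2^{n[I(V;K,X)+\delta]}\rceil,\quad
M_2=\lceil2^{n[I(Y;K,X|V)+\delta]}\rceil.$$
Choose $0<\mu_0<\mu_1<\mu_2<\mu_3<\delta$ so small that $\eta\le\delta/2$ in
every use of (T1) and (T2) below. In this section, $\lesssim$ refers to the
limit $n\to\infty$ followed by $\delta\to0$.

\medskip\noindent\textsl{The source code}:
By the rate--distortion theorem and the continuity of the distortion--rate
function, there are an index $W=W(U^N)\in\mathbb{Z}_M$ and a reproduction map
$\hat u$ with $\E d'(U^N,\hat u(W))\lesssim ND'$.

\medskip\noindent\textsl{The pad}:
Take a set of at most $2^{n[H(K)+\delta]}$ key sequences whose probability
tends to one, and number its members consecutively. Let
$\phi(k^n)\in\mathbb{Z}_M$ be the number of $k^n$ modulo $M$, with $\phi=0$
outside the set. Since $H(K)\le R$, at most $\lceil2^{3n\delta}\rceil$ members
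share a residue, and so
\begin{equation}
\label{pad}
H(K^n|\phi(K^n))\approx0.
\end{equation}

\medskip\noindent\textsl{The embedding code}:
For $m\in\mathbb{Z}_M$ and $1\le j\le M_1$, draw $v^n(m,j)$ independently from
$\prod_tP_V$. For each of these words and each $1\le l\le M_2$, draw
$y^n(m,j,l)$ independently from $\prod_tP_{Y|V}(\cdot|v_t(m,j))$.

\medskip\noindent\textsl{Encoding}:
Compute $\tilde W=W+\phi(K^n)$ in $\mathbb{Z}_M$. Let $J$ be the first index
for which $V^n=v^n(\tilde W,J)$ is jointly $\mu_1$--typical with $(K^n,X^n)$.
Let $L$ be the first index for which $Y^n=y^n(\tilde W,J,L)$ is jointly
$\mu_2$--typical with $(K^n,X^n,V^n)$. A search that fails returns the index
1. The stegotext is $Y^n$.

\medskip\noindent\textsl{Decoding}:
Find the unique $m$ for which some $v^n(m,j)$ is jointly $\mu_3$--typical with
$(K^n,Z^n)$, taking $m=0$ if there is no unique such value. Output
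$\hU^N=\hat u(m-\phi(K^n))$.

\medskip
We begin with the standard error analysis. The pair $(K^n,X^n)$ is
$\mu_0$--typical with probability tending to one. Condition on such a pair and
on $U^N$, which fixes $\tilde W$. By (T2), the first search fails with
probability at most $\exp\{-2^{n\delta/2}\}$, and so does the second if the
first has succeeded. When both succeed, (T3) shows that $V^n$ passes the
decoder's test with probability tending to one. The words $v^n(m,j)$ with
$m\ne\tilde W$ are independent of $Z^n$. By (T1) and (c), the probability that
one of them passes is at most
$$(M-1)M_12^{-n[I(V;K,Z)-\delta/2]}\le2^{1-n\delta/2}.$$
We may therefore fix a codebook for each $n$ such that, with probability
tending to one, $\hU^N=\hat u(W)$ and $(K^n,X^n,V^n,Y^n)$ is
$\delta$--typical. Nothing else about the codebook, apart from its size, will
be used.

These two properties and (f) give both distortion requirements. The converse
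to the rate--distortion theorem and the Markov chain $U^N\to W\to\hU^N$ then
give $nR\lesssim I(W;\hU^N)\le H(W)\le\log M\lesssim nR$. Hence
\begin{equation}
\label{w}
H(W)\approx nR,\qquad H(W|\hU^N)\approx0.
\end{equation}

Consider the label $\Lambda=(\tilde W,J,L)$, which determines $(V^n,Y^n)$. It
takes at most $MM_1M_2$ values, so
\begin{equation}
\label{size}
H(\Lambda)\lesssim n[R+I(K,X;V,Y)].
\end{equation}
By typicality, the PMF of $(K_T,X_T,V_T,Y_T)$ tends to $P_{KXVY}$ in our
limit. Thus (\ref{sl}) yields
\begin{equation}
\label{typ}
H(K^n|\Lambda)\lesssim nH(K|V,Y),\qquad
H(X^n|K^n,\Lambda)\lesssim nH(X|K,V,Y).
\end{equation}
The compression requirements follow. By (\ref{size}) and (d$'$),
$H(Y^n)\le H(\Lambda)\lesssim nR_c$. By (\ref{size}), (\ref{typ}) and (e),
\begin{align*}
H(Y^n|K^n)\le H(\Lambda|K^n)&=H(\Lambda)+H(K^n|\Lambda)-nH(K)\\
&\lesssim n[R+I(X;V,Y|K)]\le nR_c'.
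\end{align*}

For secrecy, we expand $H(W,K^n,X^n|\Lambda)$ in two ways. The label is a
function of $(W,K^n,X^n)$, so by (\ref{w}) and (\ref{size}),
$$H(W,K^n,X^n|\Lambda)=H(W)+nH(K,X)-H(\Lambda)\gtrsim nH(K,X|V,Y).$$
On the other hand, $(W,\Lambda)$ determines $\phi(K^n)=\tilde W-W$, so by
(\ref{pad}) and (\ref{typ}),
\begin{align*}
H(W,K^n,X^n|\Lambda)&\le H(W|\Lambda)+H(K^n|\phi(K^n))+H(X^n|K^n,\Lambda)\\
&\lesssim H(W|\Lambda)+nH(X|K,V,Y).
\end{align*}
Comparing the two, and using the Markov chain $W\to\Lambda\to(Y^n,Z^n)$, we get
$$H(W|Y^n,Z^n)\ge H(W|\Lambda)\gtrsim nH(K|V,Y).$$
Finally, by (\ref{w}) and the Markov chain $U^N\to W\to(Y^n,Z^n)$,
\begin{align*}
H(\hU^N|Y^n,Z^n)&\ge H(W|Y^n,Z^n)-H(W|\hU^N)\gtrsim nH(K|V,Y),\\
H(U^N|Y^n,Z^n)&=H(W|Y^n,Z^n)+H(U^N|W)\gtrsim nH(K|V,Y)+NH(U)-nR.
\end{align*}
By (b$'$) and (a$'$), the right--hand sides are at least $Nh'$ and $Nh$,
respectively. The direct part is proved.

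\section{Proof of Theorem 3}

Take any code for the example whose two distortions per symbol are at most
$\epsilon$. In this section, $\lesssim$ refers to the limit $\epsilon\to0$,
uniformly in $n$ and in the code. By (\ref{rd}),
\begin{equation}
\label{rate}
I(U^n;Z^n|K^n)\gtrsim n.
\end{equation}
We will deduce from (\ref{rate}) that, for some constant $\gamma>0$,
\begin{equation}
\label{goal}
H(Y^n|K^n)\approx3n,\qquad I(K^n;Y^n)\gtrsim\gamma n.
\end{equation}
This suffices: it gives $H(Y^n)\gtrsim(3+\gamma)n$, and by (\ref{eq1}),
(\ref{eq2}) and (\ref{rate}), both equivocations are
$\lesssim H(K^n|Y^n)\lesssim(1-\gamma)n$.

Overwrite each stuck cell $Y_t[K_t]$ with $A_t$, keeping the same erasures.
This alters an expected fraction of at most $\epsilon$ of the symbols of $Y^n$
and of $Z^n$. By (\ref{sl}) and Fano's inequality, the old and the new version
of each vector have conditional entropy $\approx0$ given one another. Neither
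(\ref{rate}) nor (\ref{goal}) is affected, so we may assume that
$Y_t[K_t]=A_t$ always. Write $B_t=Y_t[3-K_t]$ for the free cell, and put
$G=(U^n,K^n)$.

\medskip\noindent\textsl{Step 1: The free cells are nearly a function of the
watermark and the key.}
If $F$ is a uniformly random subset of $\{1,\ldots,n\}$, independent of some
RV's $(C^n,\Theta)$, then
\begin{equation}
\label{half}
H(C_F|F,\Theta)\ge\sum_{t=1}^n\Pr\{t\in F\}H(C_t|C^{t-1},\Theta)
=\tfrac12H(C^n|\Theta).
\end{equation}
This case of Shearer's inequality \cite{CGFS86} follows by applying the chain
rule for each value of $F$ and then enlarging the conditioning.

Let $F$ and $E$ be the sets of times at which $A_t$ and $B_t$, respectively,
escape erasure. They are uniformly random subsets, independent of each other
and of $(G,A^n,B^n)$. Since $H(A_F|F,G)=n=\frac12H(A^n|G)$, (\ref{half}) gives
\begin{equation}
\label{leak}
I(B^n;F,A_F|G)=n-H(A_F|F,G,B^n)\le\tfrac12I(A^n;B^n|G)\le\tfrac12H(B^n|G).
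\end{equation}
Given $K^n$, observing $Z^n$ is the same as observing $(F,A_F,E,B_E)$.
Moreover, $U^n$ is independent of $(K^n,F,A_F,E)$, and $H(B_E|E)\le n$. Using
(\ref{half}) again, and then (\ref{leak}), we get
\begin{align*}
I(U^n;Z^n|K^n)&=I(U^n;B_E|K^n,F,A_F,E)\\
&\le n-H(B_E|E,G,F,A_F)\\
&\le n-\tfrac12H(B^n|G,F,A_F)\le n-\tfrac14H(B^n|G).
\end{align*}
By (\ref{rate}), therefore, $H(B^n|G)\approx0$. It follows that
\begin{equation}
\label{noise}
H(A^n|B^n,K^n)\ge H(A^n|G)-H(B^n|G)\gtrsim2n,
\end{equation}
and that $H(Y^n|K^n)\le H(A^n)+H(U^n)+H(B^n|G)\lesssim3n$. In the other
direction,
$$H(Y^n|K^n)\ge I(U^n;Y^n|K^n)+H(A^n|G)\gtrsim3n.$$
This is the first half of (\ref{goal}).

\medskip\noindent\textsl{Step 2: Hiding the key would force a uniform
stegotext.}
For an arbitrary PMF $P$ of a pair $(K,Y)$ on $\{1,2\}\times\calA^2$, let
$$\Delta(P)=\bigl[1-H_P(K|Y)\bigr]
+\bigl[2-H_P\bigl(Y[K]\bigm|Y[3-K],K\bigr)\bigr].$$
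Both brackets are non--negative. If the first vanishes, then $P(1,y)=P(2,y)$
for all $y$. If the second vanishes, then $P(1,y)$ does not depend on $y[1]$
and $P(2,y)$ does not depend on $y[2]$. So $\Delta(P)=0$ only for the uniform
PMF, which has $H_P(Y)=4$. The continuous function $\Delta$ thus has a
positive minimum $\Delta_0$ on the compact set $\{P:H_P(Y)\le7/2\}$. With
$\beta=7/(2\Delta_0)$, we have
$$H_P(Y)\ge\tfrac72-\beta\Delta(P)\qquad\mbox{for every }P.$$
Apply this to the conditional PMF of $(K_t,Y_t)$ given $Y^{t-1}=y^{t-1}$,
average over $y^{t-1}$, and sum over $t$:
\begin{align*}
H(Y^n)&\ge\tfrac72n-\beta\sum_{t=1}^n
\bigl[3-H(K_t|Y^t)-H(A_t|B_t,K_t,Y^{t-1})\bigr]\\
&\ge\tfrac72n-\beta\bigl[3n-H(K^n|Y^n)-H(A^n|B^n,K^n)\bigr]\\
&\gtrsim\tfrac72n-\beta I(K^n;Y^n).
\end{align*}
The second line uses the chain rule and the fact that $Y^{t-1}$ is a function
of $(A^{t-1},B^n,K^n)$. The third uses (\ref{noise}). By Step 1,
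$H(Y^n)\approx3n+I(K^n;Y^n)$. Hence $(1+\beta)I(K^n;Y^n)\gtrsim n/2$, which is
the second half of (\ref{goal}) with $\gamma=1/(2+2\beta)$. Theorem 3 is
proved.

\section*{Appendix}

{\it Other key channels do not attain (\ref{point}).}
Write the covertext of Section 4 as $X=(S,A)$, where $S$ is the position of
the stuck cell. Let $P_{K|X}$ be any key channel with $H(K)\le1$ under which
some six--tuple with $D=D'=0$ is achievable. We show that $K$ is a relabeling
of $S$, so that Theorem 3 applies.

The converse part provides an admissible pair with $Y[S]=A$ and
$$1\le I(V;Z|K)-I(V;X|K)=I(V;Z|K,X)-I(V;X|K,Z).$$
With $B=Y[3-S]$, we have $I(V;Z|K,X)=\frac12I(V;B|K,X)\le1$. Therefore, given
$(K,X)$, the RV $B$ is uniform and is a function of $V$, and moreover
$I(V;X|K,Z)=0$. The last quantity is an average over the four erasure
patterns, so
$$I(V;X|K)=0,\qquad I(V;X|K,Y[1])=0.$$

Suppose that a key value $k$ occurs with both $x=(1,a)$ and $x'=(2,a')$. By
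the first identity, $V$ has the PMF $P_{V|K=k}$ given either $(k,x)$ or
$(k,x')$. Now condition further on $Y[1]=a$. Given $(k,x)$ this event is
certain, and the PMF of $V$ is unchanged. Given $(k,x')$ it is the event
$B=a$, which confines $V$ to a set of $P_{V|K=k}$--probability $1/4$. The two
conditional PMF's differ, contradicting the second identity. Hence $S$ is a
function of $K$, and $H(K)\le1=H(S)$ shows that $K$ is also a function of $S$.

\end{document}
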